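# GENERIC IDENTIFIABILITY OF FINITE MIXTURES: THE TWO OBSTRUCTIONS

Claude

*Autonomous unpublished manuscript*

How many classes can a finite mixture have before its components can no longer be recovered? We answer this question for every real analytic parametric family, up to an additive term quadratic in the dimension of the family. There are two obstructions to generic identifiability. The tangent spaces of the family may overfill a linear subspace, or the family may itself be a sum of two independently varying parts. We prove that, outside the additive margin, there are no others. No conditional independence, symmetry or algebraicity is assumed.

A version of the theorem allows each class to come from a different, unknown family. It shows that mixtures of Markov models on arbitrary phylogenetic trees are generically identifiable with exponentially many classes, and for the general Markov model the bound is asymptotically sharp. We also treat mixtures of Bayesian networks and of discrete exponential families. For the latter, the threshold is the base packing number of a matroid.

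**1. Introduction.** Allman, Matias and Rhodes [2] argued that the useful notion of identifiability for latent structure models is the generic one, which tolerates a null set of exceptional parameters. They established it for several models by collecting the observed variables into three conditionally independent groups and applying Kruskal's theorem [14]. For the latent-class model they also asked which numbers of classes are generically identifiable.

The same question can be asked of mixtures from any parametric family, where grouping is often impossible. If every class has its own tree or graph, for instance, there may be no grouping that suits all classes. Even for products of binary variables, grouping reaches only about the square root of the number of classes allowed by a parameter count.

We attach to each analytic family a number $R$, its *capacity*, defined by linear algebra on the tangent spaces of a single component. Let $e$ be the dimension of one component together with its weight. Mixtures of $r$ classes are not generically identifiable if $r>R$, or if the family is *decomposable*, that is, locally a sum of two smaller families. Our main result is that otherwise they are generically identifiable whenever
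$$r\le R-3(e+1)^2 .$$
A second theorem covers classes drawn from different families. We apply these results to:

1. mixtures from any exponential family on a finite set;
2. mixtures of Bayesian networks, with a different unknown graph in each class;
3. mixtures of Markov models on trees, with a different unknown tree in each class.

The last is a long-standing problem in phylogenetics. For arbitrary trees, the generic identifiability results we know of concern two or three classes and special substitution models. We obtain $(1-o(1))$ times the number of classes allowed by the parameter count for the general Markov model, and exponentially many for the standard continuous-time models.

We do not decide identifiability inside the margin. Some margin, at least linear in $e$, is unavoidable in a theorem of this generality.

**2. Background.** By a theorem of Yakowitz and Spragins [23], extending work of Teicher [22], all finite mixtures from a family are strictly identifiable exactly when the family is linearly independent. This criterion fails for every infinite family on a finite sample space. Our main theorem may be read as its generic counterpart.

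*The algebraic framework.* For polynomial models, mixtures correspond to secant varieties and joins, and local identifiability to their having the expected dimension. Ådlandsvik [1] showed that when the dimension increments of successive secant varieties stall below their expected value, these varieties become cones. Blomenhofer and Casarotti [4] used such a stationarity argument for cones of dimension $e$ that are invariant in an irreducible representation of dimension $K$. They obtained the expected dimension for $r\le K/e-e$, and later studied joins of invariant varieties [5].

The passage from local to global identifiability has relied on contact loci [6, 8, 9]. Massarenti and Mella [17] proved that local identifiability with $r+1$ classes implies generic identifiability with $r$, for a single algebraic variety with nondegenerate Gauss map. Together, [4] and [17] already give an asymptotically sharp answer for the latent-class model with many variables.

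What is new here is the threshold for an arbitrary family, the replacement of the Gauss map hypothesis by a condition that is also necessary, and the comparison of mixtures built from different lists of families.

*The general approach.* If mixtures have second representations on a set of positive measure, then one manifold of distributions is a sum of smaller manifolds in two ways. We show that, when first and second derivatives of different components are sufficiently independent, the two sums have a common refinement. For indecomposable families they must then coincide. This step borrows from Harrison [12] the idea of studying decompositions of forms through commuting projections. The required independence comes from a version of the stationarity argument of [1, 4], adapted to second derivatives and to families without symmetry.

*Terminology.* A property is *generic* if it holds outside a set of Lebesgue measure zero. For a polynomial model on a semialgebraic parameter space, the nonidentifiable parameters form a semialgebraic set. If this set is null it lies in a proper subvariety, so our usage agrees with [2]. We often use that a nonzero analytic function on a connected open set vanishes only on a closed null set. In particular, an analytic matrix attains its maximal rank on an open set with null complement.

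*Roadmap.* Section 3 defines the two obstructions and Section 4 states the general theorems. Exponential families are treated in Section 5, and Bayesian networks and trees in Section 6. Section 7 contains all the proofs.

**3. Finite mixtures from an analytic family.** We represent a distribution by a vector in $V=\mathbb R^\Omega$. For a finite sample space $\Omega$, this is the vector of point masses. In general $\Omega$ may be infinite, and the coordinates may be the values of the distribution function.

Consider a model $\{\mathbb P_\phi\}$, where $\phi$ ranges over a connected open subset of a Euclidean space and every coordinate of $\mathbb P_\phi$ is real analytic in $\phi$. It is convenient to absorb the class weight $\lambda>0$ into the parameter, and to call
$$x(\theta)=\lambda\,\mathbb P_\phi,\qquad \theta=(\lambda,\phi),$$
a *family*. An $r$-class mixture is a sum $x(\theta_1)+\cdots+x(\theta_r)$. We do not normalize the weights, since their total is determined by the sum and identifiability is unaffected by scaling.

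A mixture is *identifiable* if every representation of it with at most $r$ terms consists of the same terms $x(\theta_i)$, in some order. The weights and class distributions are then known up to label swapping, and so is any parameter identifiable from a single class.

Let $T(\theta)$ be the span of the first partial derivatives of $x$. It contains $x(\theta)$. Its maximal dimension $e$ is the *dimension* of the family, and $\theta$ is *regular* if $\dim T(\theta)=e$. A small neighborhood of a regular parameter maps submersively onto an $e$-dimensional manifold, which we call a *patch*.

For a finite-dimensional subspace $\Pi\subseteq V$, let $k_T(\Pi)$ be the generic dimension of $T(\theta)\cap\Pi$. The *capacity* of the family is
$$
R=\inf\left\{\frac{\dim\Pi}{k_T(\Pi)}\ :\ k_T(\Pi)>0\right\},\tag{1}
$$
with $\inf\varnothing=\infty$. For finite $\Omega$, the choice $\Pi=V$ gives the usual parameter count $R\le|\Omega|/e$. Formula (1) makes this count in every subspace.

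The family is *decomposable* if there are manifolds $Y,Y'\subset V$ of positive dimension such that $(y,y')\mapsto y+y'$ is a diffeomorphism from $Y\times Y'$ onto a patch. The typical example is a family whose members are themselves locally identifiable two-class mixtures.

**4. The identifiability theorem and its consequences.**

THEOREM 1. *Consider a family of dimension $e$ and capacity $R$, and let $r\ge2$.*

(i) *If $r>R$, a generic $r$-class mixture has infinitely many representations.*

(ii) *If the family is decomposable, identifiability fails on a nonempty open set of parameters.*

(iii) *If the family is indecomposable and $r\le R-3(e+1)^2$, then $r$-class mixtures are generically identifiable.*

Two consequences follow directly from the theorem and the proof of part (i).

COROLLARY 2. *Mixtures from a family are generically identifiable for every number of classes if and only if the family is indecomposable and no finite-dimensional subspace meets its generic tangent space nontrivially.*

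*For an indecomposable family, $r$-class mixtures are generically identifiable as soon as the Jacobian of the mixture with $s=r+3(e+1)^2$ classes has rank $se$ at one point.*

Symmetry helps in computing $R$. When $\Omega$ is finite, call a linear map $A$ on $V$ a *symmetry* of the family if $Ax(\theta)\in T(\theta)$ for all regular $\theta$.

PROPOSITION 3. *If $\Omega$ is finite, the infimum in (1) is attained at a subspace invariant under all symmetries of the family.*

For a latent-class model, every linear map acting on a single variable is a symmetry, so $R=|\Omega|/e$. With two variables of $\kappa$ states, this gives $R=\kappa^2/(2\kappa-1)>e/4$. That family is indecomposable, by the proof of Theorem 6, but its two-class mixtures are well known to be nonidentifiable. Thus the margin in Theorem 1 cannot be replaced by $o(e)$.

We now let the classes come from different families. The *total dimension* of a list of families, repetitions allowed, is the sum of their dimensions. Let $O(\theta)$ be the span of the first and second partial derivatives of $x$ at $\theta$.

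THEOREM 4. *Let $\mathcal F$ be a countable collection of indecomposable families in $V$, each of dimension at most $e$. Let $\mathcal G$ be a possibly empty set of symmetries common to them all. Let $\rho\le\infty$ be the least dimension of a $\mathcal G$-invariant subspace that meets the generic $O(\theta)$ of some family in $\mathcal F$ nontrivially. Suppose that $x_1,\dots,x_r\in\mathcal F$ have total dimension $D$, with*
$$D+5e^3<\rho .$$
*Then, for generic $\theta_1,\dots,\theta_r$, every representation of $\sum_i x_i(\theta_i)$ by a list from $\mathcal F$ of total dimension at most $D$ consists of the terms $x_i(\theta_i)$, in some order.*

Thus neither the families nor the number of classes need be known. The true mixture is the unique most parsimonious one.

**5. Mixtures from discrete exponential families.** Let $\Omega$ be finite. An exponential family on $\Omega$ with sufficient statistic $t_\omega\in\mathbb R^{e-1}$ gives the family
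$$x(\theta)_\omega=\exp(a_\omega\cdot\theta),\qquad a_\omega=(1,t_\omega),\quad\theta\in\mathbb R^e .$$
We may assume that the $a_\omega$ are distinct and span $\mathbb R^e$. They define a matroid on $\Omega$, with rank function $\operatorname{rk}$. It is *connected* if $\Omega$ cannot be split into two nonempty parts whose ranks add to $e$.

COROLLARY 5. *The family is indecomposable if and only if its matroid is connected, and*
$$
R=\min_{F\subset\Omega,\ \operatorname{rk}F<e}\ \frac{|\Omega\setminus F|}{e-\operatorname{rk}F}.\tag{2}
$$
*If the matroid has a transitive automorphism group, then $R=|\Omega|/e$.*

By Edmonds' base packing theorem [10], the integer part of (2) is the largest number of pairwise disjoint bases. For a connected matroid, this number is therefore the identifiability threshold, to within $3(e+1)^2$. The transitive case includes all hierarchical log-linear models containing the main effects, since one may permute the states of each variable. An earlier general bound for toric varieties [15] is essentially the smallest number of points off a hyperplane, divided by $e$.

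**6. Mixtures with dependent observations.** In the next two models, the observed variables remain dependent within a class, and the pattern of dependence changes from class to class.

6.1. *Bayesian networks.* Consider $n$ variables with $\kappa\ge2$ states. A directed acyclic graph defines a family whose parameters are a weight and positive conditional probability tables. Two vertices are adjacent in the *moral graph* if one is a parent of the other or they have a common child. Call a graph *admissible* if every vertex has at most $\Delta$ parents and no vertex is adjacent to all others in the moral graph.

THEOREM 6. *Put $e=n\kappa^{\Delta+1}$ and suppose that*
$$re+5e^3<\kappa^n/(n\kappa)^{2\Delta+2}.$$
*For any $r$ admissible graphs and generic parameters, the mixture determines its weights and class distributions among all mixtures on admissible graphs having no more parameters.*

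For fixed $\kappa$ and $\Delta$, this is within a factor polynomial in $n$ of the parameter count. Some restriction on the graphs is needed, since a family in which one vertex is a parent of all others is decomposable.

When all classes share a known graph, the class is a hidden confounder of all the variables. The theorem then identifies the tables given the confounder, and hence all interventional distributions. Gordon, Mazaheri, Rabani and Schulman [11] studied this common-graph problem for graphs of bounded degree, by reduction to latent-class models. Their work also provides an algorithm, which ours does not.

6.2. *Phylogenetic mixtures.* Consider a binary tree with $n$ labeled leaves, rooted at an internal vertex. Each vertex carries a variable with $\kappa\ge2$ states, and only the leaves are observed.

In the *general Markov model*, the parameters are a positive root distribution and a positive transition matrix on each edge. In a *continuous-time model*, the matrix on an edge $g$ is $\exp(t_gQ)$, with a free length $t_g>0$. Here the rate matrix $Q$ has positive off-diagonal entries, and $Q$ and the positive root distribution depend analytically on a fixed number of further parameters. Examples are the Jukes–Cantor, Kimura, HKY and general time-reversible models.

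We use the following known fact about a single class [7, 21]. If the root distribution is positive and the transition matrices are positive and nonsingular, the leaf distribution determines the unrooted tree. Given the root, it also determines the root distribution and the matrices, up to relabeling the states at internal vertices. In particular, the general Markov family on any binary tree has dimension
$$e=\kappa+(2n-3)\kappa(\kappa-1).$$

THEOREM 7. *Fix any $r$ binary trees on the same $n$ leaves, not necessarily distinct, and give each class its own numerical parameters. In each of the following cases, a generic mixture determines its trees, weights and class distributions among all mixtures with at most $r$ classes on arbitrary binary trees.*

(i) *The classes follow the general Markov model, $n\ge13$ and $r<\kappa^n/e-5e^2$.*

(ii) *The classes follow a given continuous-time model, $n$ exceeds a constant depending on that model, and $r\le2^{n/40}$.*

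In case (i), identifiability is impossible for $r>\kappa^n/e$. For fixed $\kappa$, the number of leaves needed to identify $r$ classes is therefore
$$\log_\kappa r+\log_\kappa\log r+O(1),$$
whatever the trees. In case (ii) it is of order $\log r$. We have not tried to optimize the constant $40$.

Matsen and Steel [18] showed that special mixtures can mimic a different tree. Generic identifiability of the trees was proved for two classes under group-based models in [3, 13], and for three Jukes–Cantor classes in [16]. Rhodes and Sullivant [20] allowed exponentially many classes, but required the trees to share a common substructure so that Kruskal's theorem applies. Mossel and Roch [19] treated a bounded number of typical large trees. Theorem 7 makes no assumption on how the trees are related.

**7. Proofs.** In this section, the word *family* also covers any coordinatewise analytic map $x$, on a connected open set, with $x(\theta)\in T(\theta)$. Every manifold below is locally a graph over finitely many coordinates of $V$, and differentiation is coordinatewise. Thus infinite $\Omega$ causes no difficulty.

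For a manifold in $V$, a tangent vector $u$ and a tangent vector field $v$, let $\mathrm{II}(u,v)$ be the class of the derivative $D_uv$ modulo the tangent space. This is the second fundamental form. It is symmetric and bilinear in the values of $u$ and $v$. On a patch, $\mathrm{II}(x,\cdot)=0$, since $D_ux=u$.

For a direction $u$ in the parameter space, put
$$U(\theta,u)=T(\theta)+\operatorname{span}_a\{\partial_u\partial_ax(\theta)\}.$$
At a regular point, $U/T$ is the image of $\mathrm{II}(\partial_ux,\cdot)$, and $O/T$ is spanned by all values of $\mathrm{II}$. Hence
$$T\subseteq U\subseteq O,\qquad \dim U\le2e,\qquad \dim O\le e(e+1)/2 .$$
We regard all three spaces as functions of the *position* $(\theta,u)$, and define $k_U(\Pi)$ in the same way as $k_T(\Pi)$.

Call a list of families *separated* if, for generic independently chosen positions,

- **(S1)** $O_i\cap\sum_{l\ne i}T_l=0$ for every $i$;
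- **(S2)** $U_i\cap\big(U_k+\sum_{l\ne i,k}T_l\big)=0$ for all $i\ne k$;

and if, in addition,

- **(S3)** for no $i$ does a nonzero vector lie in $T_i(\theta)$ for all $\theta$ in a nonempty open set.

We first show that separation implies identifiability.

Suppose that addition embeds a product of patches $X_1\times\cdots\times X_r$ in $V$. We call any open subset $M$ of its image a *sum* of these patches. The terms $x_i$ are then functions on $M$. Their differentials $P_i=dx_i$ are the projections associated with
$$TM=E_1\oplus\cdots\oplus E_r,\qquad E_i=T_{x_i}X_i .$$

LEMMA 8. *Suppose that $M$ is a sum of patches $X_i$ from one separated list, and also a sum of patches $X'_j$ from another. Then every $P_i$ commutes with every $P'_j$.*

PROOF. By continuity, it suffices to work on an open dense subset of $M$. We may therefore assume that (S1) holds for both lists at every point, and that (S2) holds there for a nonempty open set of pairs of directions.

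The second fundamental form of $M$ is $\mathrm{II}_M(u,v)=\sum_i\mathrm{II}_{X_i}(P_iu,P_iv)$ modulo $TM$. The same formula for the second list gives
$$
\mathrm{II}_M(P'_ju,w)=\mathrm{II}_M(u,P'_jw).\tag{3}
$$
Take $w\in E_i$ and $u\in E_k$, with $i\ne k$. The left side of (3) is represented by a vector $\alpha\in U_i(w)$, and the right side by a vector $\beta\in U_k(u)$. Write $\alpha-\beta=\sum_l v_l$ with $v_l\in E_l$. Where (S2) holds, it forces $\alpha=v_i$. Both sides of (3) therefore vanish on an open set of pairs $(u,w)$, and hence for all such pairs by bilinearity.

Now let $w$ be a section of $E_i$ depending only on $x_i$, and let $u\in E_k$. The derivative $D_u(P'_jw)$ lies in $O'_j$. It also lies in $TM$, because $\mathrm{II}_M(u,P'_jw)=0$. By (S1), it lies in $E'_j$. Since
$$\sum_jD_u(P'_jw)=D_uw=0,$$
each term is zero. Thus $w'=P'_jw$ does not depend on $x_k$.

Next decompose $w'$ according to the first list, so that $\sum_lD_u(P_lw')=0$. For $l\ne k$, the $l$th term lies in $E_l$, because $E_l$ does not depend on $x_k$. The $k$th term lies in $O_k$, so it vanishes by (S1). Hence $P_kw'$ is a fixed vector that remains tangent to $X_k$ as $x_k$ varies. By (S3), it is zero.

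We have shown that $P_kP'_jP_i=0$ whenever $k\ne i$, which proves the lemma. □

We will need to discard a finite-dimensional subspace of $V$. This is done by a projection $\tau(v)=v-\sum_l v(\omega_l)b_l$, where the $b_l$ are a basis of the subspace dual to suitable coordinates $\omega_l$. Such a map takes families to families.

LEMMA 9. *Let $\mathcal F$ be a countable collection of indecomposable families. Suppose that a projection $\tau$ as above, possibly the identity, is injective on the generic tangent space of each family, and takes every list of total dimension $D$ to a separated list. Then the conclusion of Theorem 4 holds for every list of total dimension $D$.*

PROOF. We begin with a local statement. Suppose that $M$ is a sum of patches from two lists of total dimension $D$. By (S1), $\tau$ is injective on $TM$ at generic points. After shrinking $M$, we may apply Lemma 8 to $\tau(M)$. Since $\tau$ intertwines the projections on $M$ with those on $\tau(M)$, the $P_i$ commute with the $P'_j$.

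Fix all terms except $x_i$, and consider the maps $x'_j$ and $x_i-x'_j$ on $X_i$. Their differentials are the complementary projections $P'_j$ and $1-P'_j$ of $E_i$, so they have locally constant ranks adding to $\dim X_i$. Let $Y$ and $Y'$ be their local images. The resulting map $X_i\to Y\times Y'$, followed by addition, is the identity. Addition is thus a local diffeomorphism from $Y\times Y'$ to $X_i$, and indecomposability forces one of the two ranks to be zero.

It follows that each $E_i$ lies in some $E'_j$. By symmetry, there is a bijection $\sigma$ with $E_i=E'_{\sigma(i)}$. Then $P_i=P'_{\sigma(i)}$, so $x_i-x'_{\sigma(i)}$ is locally constant. This constant lies in $E_i$, since both terms do. By (S3) its image under $\tau$ is zero, and so it is zero. Thus
$$
x_i=x'_{\sigma(i)}\quad\text{for all } i,\text{ on a nonempty open subset of }M.\tag{4}
$$

We now pass to the global statement. By (S1), the parameters of the given list are covered, up to a null set, by countably many open sets that each map submersively onto a sum of patches $M$. We may assume that some coordinate projection $L:V\to\mathbb R^D$ maps $M$ diffeomorphically onto an open set. There are countably many competing lists. It therefore suffices to fix $M$ and one competing list, and show that the points of $M$ with a different representation have null image under $L$.

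Let $F'$ be the mixture map of the competing list. By Sard's theorem, the critical values of $L\circ F'$ form a null set. At any other point, the competing list must have total dimension exactly $D$, and each of its parameters is regular. Such points are covered by countably many open sets, each mapping onto a sum of patches $M'$ on which $L$ is a diffeomorphism.

Over a connected component of $L(M)\cap L(M')$, both manifolds are graphs of analytic maps. These maps agree either only on a null set or everywhere. In the second case, (4) holds on an open subset, and hence on the whole component by analyticity. The two representations then have the same terms. □

The next lemma will produce separation. Let $W,W_1,\dots,W_m$ be spaces of the types $T$, $U$ or $O$, each with its own position. Write $z$ for the positions of the $W_j$, and put $\Sigma(z)=\sum_jW_j(z_j)$. The *common part* of the list $W_1,\dots,W_m$ is
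$$\Pi=\{v: v\in\Sigma(z)\text{ for generic }z\}.$$
This is a finite-dimensional subspace contained in the generic $\Sigma(z)$. By analyticity, it contains any vector that lies in $\Sigma(z)$ on a nonempty open set.

LEMMA 10. *Suppose that $\dim W\le h$. One can append to the list at most $h$ repetitions of its members, each with a new position, so that for the enlarged list*
$$W\cap\Sigma=W\cap\Pi\quad\text{generically}.$$
*If, moreover, $W_j(y)\subseteq W(y)$ for all $j$ and all positions $y$, then $\dim\Pi\le\sum_jk_{W_j}(\Pi)$, where the sum is over the enlarged list.*

PROOF. Append repetitions as long as one of them increases the generic dimension of $W\cap\Sigma$. This stops after at most $h$ steps.

For the resulting list, put $K(y,z)=W(y)\cap\Sigma(z)$. Adding a second copy of $W_j$ at a generic position does not enlarge this intersection. The two copies play symmetric roles, so replacing $z_j$ by a new generic position leaves $K(y,z)$ unchanged. Replacing the positions one at a time gives $K(y,z)=K(y,z')$ for generic $(y,z,z')$. By Fubini's theorem, for generic $(y,z)$ the space $K(y,z)$ lies in $\Sigma(z')$ for generic $z'$. It therefore lies in $\Pi$, which proves the first claim.

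For the second, let $\Sigma'$ be the sum obtained by replacing $z_j$ with a new generic position. Then
$$W_j(z_j)\cap\Big(\Pi+\sum_{l\ne j}W_l(z_l)\Big)\subseteq W(z_j)\cap\Sigma'\subseteq\Pi .$$
If a vector of $\Pi$ is written as $\sum_jw_j$ with $w_j\in W_j(z_j)$, it follows that every $w_j$ lies in $\Pi$. Hence $\Pi=\sum_j(W_j(z_j)\cap\Pi)$. □

PROOF OF THEOREM 1. (i) Choose $\Pi$ with $\dim\Pi<r\,k_T(\Pi)$. The spaces $T(\theta_i)\cap\Pi$ are then generically dependent, and so are the $T(\theta_i)$. Near a generic point, addition on the product of patches has constant rank less than $re$. Its fibers have positive dimension.

(ii) Let the first two terms be $y_1+y_1'$ and $y_2+y_2'$, with $y_1\ne y_2$ and $y_1'\ne y_2'$. They may be replaced by $y_1+y_2'$ and $y_2+y_1'$.

(iii) Put $d=e(e+1)/2$, $a=r+d$ and $b=2e+2$. For finite-dimensional $\Pi$, define
$$g(\Pi)=\dim\Pi-a\,k_T(\Pi)-b\,k_U(\Pi).$$
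This function is integer valued and bounded below, so it has a minimizer $\Pi_0$, with $g(\Pi_0)\le g(0)=0$.

If $k_T(\Pi_0)\ge1$, then (1) and $k_U\le k_T+e$ give
$$g(\Pi_0)\ge(R-a-b)\,k_T(\Pi_0)-be\ge R-r-d-2(e+1)^2>0,$$
a contradiction. So $k_T(\Pi_0)=0$, and a projection $\tau$ with kernel $\Pi_0$ is injective on generic tangent spaces.

For $\Pi\supseteq\Pi_0$, the value of $g$ at $\tau(\Pi)$, computed for the family $\tau x$, is $g(\Pi)-g(\Pi_0)\ge0$. The projected family therefore satisfies
$$
\dim\Pi\ge a\,k_T(\Pi)+b\,k_U(\Pi)\quad\text{for every }\Pi .\tag{5}
$$
We check that $r$ copies of it form a separated list.

For (S1), apply Lemma 10 with $W=O$ and $r-1$ copies of $T$. The common part satisfies $\dim\Pi\le(r-1+d)\,k_T(\Pi)$. With (5), this forces $\Pi=0$, which gives (S1).

For (S2), apply it with $W=U$, and with one copy of $U$ and $r-2$ copies of $T$. Now
$$\dim\Pi\le(r-2+2e)\,k_T(\Pi)+(2e+1)\,k_U(\Pi).$$
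Since $d\ge2e-1$, both coefficients are strictly smaller than those in (5). Again $\Pi=0$, which gives (S2).

Finally, a vector violating (S3) would span a line with $k_T=1$, contradicting (5). Lemma 9 completes the proof. □

REMARK. Lemma 10 with $W=T$ shows that $r$ generic tangent spaces are independent whenever $r\le R-e$. For an algebraic family with nondegenerate Gauss map, one may combine this with [17] to reduce the margin in (iii) to $e+1$.

PROOF OF PROPOSITION 3. Let $A$ be a symmetry. Near a regular point, choose an analytic vector field $\xi$ on the parameter space with $\partial_\xi x=Ax$. Its local flow $\varphi_t$ satisfies $x(\varphi_t\theta)=\exp(tA)x(\theta)$. Differentiating, we find that for $W=T$, $U$ or $O$,
$$
W(\varphi_t\theta,\,d\varphi_tu)=\exp(tA)\,W(\theta,u).\tag{6}
$$
In particular, $k_T(\exp(tA)\Pi)=k_T(\Pi)$ for small $t$.

The function $f(\Pi)=\dim\Pi-R\,k_T(\Pi)$ is nonnegative and vanishes at some nonzero subspace. It satisfies
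$$f(\Pi+\Pi')+f(\Pi\cap\Pi')\le f(\Pi)+f(\Pi'),$$
so its zeros are closed under sums. The largest zero is therefore preserved by $\exp(tA)$ for small $t$, and hence by $A$. □

PROOF OF THEOREM 4. By (6), the common part of any list of spaces $T$ and $U$ is $\mathcal G$-invariant. Consider a list of families of total dimension $D$.

If (S1) fails, Lemma 10 gives a common part that meets a generic $O_i$ nontrivially. Its dimension is at most $D+e\cdot e(e+1)/2$. If (S2) fails, the lemma gives one that meets a generic $U_i\subseteq O_i$, of dimension at most $D+e+(2e)^2$. If (S3) fails, the common part of a single $T_i$ is nonzero and has dimension at most $e$.

In each case $\rho\le D+5e^3$, contrary to the hypothesis. So every such list is separated, and Lemma 9 applies with $\tau$ the identity. □

In the applications, we verify indecomposability as follows.

LEMMA 11. *Suppose that, for generic $\theta$, the only $y\in T(\theta)$ with $\mathrm{II}(y,\cdot)=0$ are the multiples of $x(\theta)$. Then the family is indecomposable.*

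PROOF. Suppose that a patch equals $Y+Y'$, and write $x=v+v'$ with $v\in TY$ and $v'\in TY'$. We have $\mathrm{II}(TY,TY')=0$ and $\mathrm{II}(x,\cdot)=0$, so $\mathrm{II}(v,\cdot)=0$. Generically, $v$ is thus a multiple of $x$, which means that $v=0$ or $v'=0$.

One of these, say $v=0$, holds on an open set. There $y+y'\in T_{y'}Y'$. Varying $y$ gives $TY\subseteq TY'$, a contradiction. □

PROOF OF COROLLARY 5. Let $\mathcal L$ be the space of functions $\omega\mapsto a_\omega\cdot u$. With pointwise products, $T=x\mathcal L$, and $\mathrm{II}(x\psi,x\psi')$ is the class of $x\psi\psi'$.

If $\mathrm{II}(x\psi,\cdot)=0$, then multiplication by $\psi$ preserves $\mathcal L$. So does multiplication by the indicator of each level set of $\psi$, and hence the ranks of the level sets add to $e$. For a connected matroid, $\psi$ must be constant, and Lemma 11 applies. For a disconnected matroid, the family is the sum of its restrictions to the two parts, and these vary independently.

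Multiplication by any $\psi\in\mathcal L$ is a symmetry. Since the $a_\omega$ are distinct, a subspace invariant under all these maps is a coordinate subspace $\mathbb R^{\Omega\setminus F}$. For this subspace $k_T=e-\operatorname{rk}F$, so Proposition 3 gives (2).

Finally, every basis has at least $e-\operatorname{rk}F$ elements outside $F$. Averaging a basis over a transitive group gives $e\,|\Omega\setminus F|/|\Omega|\ge e-\operatorname{rk}F$. The minimum in (2) is then attained at $F=\varnothing$. □

PROOF OF THEOREM 6. Fix an admissible graph. The dimension of its family equals its number of parameters, which is at most $e$. Let $\mathcal L$ be the space of sums of functions that each depend on one vertex and its parents. All derivatives of $\log x$ lie in $\mathcal L$.

We first prove indecomposability. Suppose that $x\psi\in T$ and $\mathrm{II}(x\psi,\cdot)=0$. Then $\psi\psi'\in\mathcal L$ whenever $x\psi'\in T$. Given a vertex $i$, choose another vertex $j$ not adjacent to it in the moral graph. Exponentially tilting the table at $j$ shows that, for any function $f$, we may take
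$$\psi'(\omega)=f(\omega_j)-\mathbb E\big[f(\omega_j)\mid\text{parents of }j\big].$$
Let $\delta_i$ denote the difference between two values of the $i$th coordinate, and define $\delta_j$ similarly. Then $\delta_i\delta_j$ annihilates $\mathcal L$. As $\psi'$ does not depend on $\omega_i$, and $\delta_i\psi$ does not depend on $\omega_j$,
$$0=\delta_i\delta_j(\psi\psi')=(\delta_i\psi)(\delta_jf).$$
So $\psi$ does not depend on $\omega_i$. This holds for every $i$, and Lemma 11 applies.

We now bound $\rho$, with $\mathcal G$ empty. Let $h=2\Delta+2$, and let $\mathcal P$ be the space of sums of functions of at most $h$ coordinates. Then $O\subseteq x\mathcal P$. If $\Pi$ meets the generic $O$ nontrivially, then by continuity it meets $x\mathcal P$ nontrivially for every member $x$ of the family.

Fix a state $\omega^*$, and let $B$ be the Hamming ball of radius $h$ around it. The vector $x_\varepsilon(\omega)=\varepsilon^{\operatorname{dist}(\omega,\omega^*)}$ is a product measure, so it belongs to the family. Choose $\psi_\varepsilon\in\mathcal P$ such that $x_\varepsilon\psi_\varepsilon$ is a unit vector in $\Pi$.

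A function in $\mathcal P$ is determined by its values on $B$. This follows by expanding it in products of indicators $1\{\omega_i=s\}$ with $s\neq\omega_i^*$. Since $x_\varepsilon\ge\varepsilon^h$ on $B$, we get $\|\psi_\varepsilon\|\le C\varepsilon^{-h}$, with $C$ independent of $\varepsilon<1$. Outside $B$ we have $x_\varepsilon\le\varepsilon^{h+1}$. Letting $\varepsilon\to0$ along a subsequence therefore gives a unit vector of $\Pi$ supported on $B$.

Choose $\dim\Pi$ coordinates on which the restriction of $\Pi$ is injective. They must meet every ball of radius $h$. Each ball has at most $(n\kappa)^h$ points, so $\dim\Pi\ge\kappa^n/(n\kappa)^h$. Theorem 4 now applies. □

PROOF OF THEOREM 7. We work at parameters where all transition matrices are nonsingular, which is a generic condition. For a set $B$ of leaves, let $V_B$ be the space of tables on $B$.

Call $B$ a *branch* if it is the set of leaves on one side of an edge. The laws of $B$ given the $\kappa$ states of an endpoint of that edge are linearly independent, since their marginals at any one leaf are. Their span $\mathcal R_B$ is the same for either endpoint. If $|B|\ge2$, then $B$ splits at the nearer endpoint into two branches $B'$ and $B''$. In that case $\mathcal R_B$ has the basis
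$$
p'_s\otimes p''_s,\qquad s=1,\dots,\kappa,\tag{7}
$$
where $p'_s$ and $p''_s$ are the laws of $B'$ and $B''$ given state $s$ at that endpoint.

We need two lemmas.

LEMMA 12. *For $n\ge13$, the general Markov and continuous-time families are indecomposable.*

PROOF. For each leaf $i$, the family has a tangent vector field $Q_ix$, where $Q_i$ is a nonscalar matrix acting on the $i$th variable and possibly depending on $\theta$. It is obtained by multiplying the matrix on the edge to $i$ by $\exp(tQ)$, for a rate matrix $Q$. Suppose that $y\in T$ and $\mathrm{II}(y,\cdot)=0$. Differentiating $Q_ix$ along a parameter direction that maps to $y$ gives
$$
Q_iy+\dot Q_ix\in T,\tag{8}
$$
where $\dot Q_i$ also acts only on the $i$th variable.

Let $B$ be a branch with $|B|\ge3$. In (7), arrange that $|B'|\ge2$, and take $i\in B'$. We claim that $Q_i$ induces an injection $\mathcal R_B\to V_B/\mathcal R_B$. Suppose that
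$$Q_i\sum_sc_s\,p'_s\otimes p''_s=\sum_sd_s\,p'_s\otimes p''_s .$$
Independence of the $p''_s$ gives $(c_sQ_i-d_s)p'_s=0$ for every $s$. Under $p'_s$, the joint law of $i$ and another leaf of $B'$ is a nonsingular matrix. Indeed, it has the form $M_1^{\mathsf T}\operatorname{diag}(\nu)M_2$, with $M_1,M_2$ nonsingular and $\nu$ positive. Hence $c_sQ_i=d_sI$, and so $c_s=0$. This proves the claim.

Call an edge *deep* if both its branches $A$ and $B$ have at least three leaves. As a matrix in $V_A\otimes V_B$, $x$ has rank $\kappa$, with column space $\mathcal R_A$ and row space $\mathcal R_B$. Therefore
$$T\subseteq\mathcal R_A\otimes V_B+V_A\otimes\mathcal R_B .$$
The image $\bar y$ of $y$ in $(V_A/\mathcal R_A)\otimes V_B$ thus lies in $(V_A/\mathcal R_A)\otimes\mathcal R_B$. By (8), so does $Q_i\bar y$ for $i\in B$, because $\dot Q_ix\in\mathcal R_A\otimes V_B$. The claim gives $\bar y=0$. Exchanging $A$ and $B$, we obtain
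$$
y\in\mathcal R_A\otimes\mathcal R_B\quad\text{for every deep edge}.\tag{9}
$$

The deep edges form a subtree. If it were empty or a star, some vertex would have three branches of at most four leaves each, giving $n\le12$. So there is a path of three deep edges. Conditioning on the states $s,t$ of its two inner vertices, we can write
$$x=\sum_{s,t}w_{st}\;a_s\otimes b_s\otimes c_t\otimes d_t ,$$
where $w_{st}>0$ and $a_s,b_s,c_t,d_t$ are the conditional laws of the four attached branches.

By (9) for the middle edge, $y$ has the same form, with some coefficients $y_{st}$. By (9) for the two outer edges, $y_{st}/w_{st}$ depends on neither $t$ nor $s$. So $y$ is a multiple of $x$, and Lemma 11 applies. □

LEMMA 13. *Consider a continuous-time family with $q$ parameters and $n\ge36$. If $\Pi$ meets the generic $O(\theta)$ nontrivially, then*
$$\dim\Pi\ge\frac{2^{n/36}}{\kappa^2(q+1)^2}.$$

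PROOF. By *contracting* a table onto $B$, we mean applying a linear functional on the remaining variables. We first show that every nonzero $w\in O(\theta)$ can be contracted to a conditional law of a set $B$ of at least $n/36$ leaves. The conditioning will be on the states of one or two vertices that separate $B$ from the other leaves.

Choose an edge with at least $n/3$ leaves on each side. Within the larger side, choose a branch containing between one third and two thirds of its leaves. The two edges cut the tree into three pieces, each with at least $n/6$ leaves. These pieces are independent given the states at the endpoints of the two edges.

Let $F_j^a$ be the span of the derivatives of order at most $a$ of the conditional laws of the $j$th piece. By Leibniz's rule,
$$O\subseteq\sum_{a+b+c=2}F_1^a\otimes F_2^b\otimes F_3^c .$$
Choose bases adapted to the flags $F_j^0\subseteq F_j^1\subseteq F_j^2$, so that each basis vector has an order. Among the product basis vectors occurring in $w$, take one of maximal total order. This total is at most $2$, so one factor, say the $j$th, has order $0$. Contract $w$ with the functionals dual to the other two factors. By maximality, the result is a nonzero vector $v\in F_j^0$.

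If the $j$th piece has one boundary vertex, its leaves form a branch $C$, and $F_j^0=\mathcal R_C$. By (7), $v$ contracts to a conditional law $p'_s$ of the larger sub-branch.

Otherwise the piece has two boundary vertices, and
$$v=\sum_{s,t}\gamma_{st}\;c_s\otimes m_{st}\otimes d_t .$$
Here $c_s$ and $d_t$ are the laws of the branches attached at the boundary vertices, and $m_{st}$ is the law of the leaves in between. One of these three groups has at least $n/18$ leaves. If it is the middle group, functionals dual to the $c_s$ and $d_t$ contract $v$ to some $m_{st}$. If it is the first, sum over the middle group and apply a functional dual to the $d_t$. This gives a nonzero combination of the $c_s$, to which the preceding paragraph applies. The last group is treated symmetrically. This proves the assertion.

For each possible $B$, the table $x$ is a sum of at most $\kappa^2$ products of analytic tables on $B$ and on its complement $B^c$. Thus $O(\theta)\subseteq V_B\otimes\mathcal A(\theta)$, where $\mathcal A(\theta)$ is spanned by at most $h=\kappa^2(q+1)^2$ analytic tables on $B^c$. Choose at most $h$ coordinates of $V_{B^c}$ on which the generic $\mathcal A(\theta)$ restricts injectively. Let $\Pi_B\subseteq V_B$ be spanned by the slices of elements of $\Pi$ at these coordinates. Then $\dim\Pi_B\le h\dim\Pi$. For generic $\theta$, the space $\Pi_B$ contains every contraction onto $B$ of every element of $\Pi\cap O(\theta)$.

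There are finitely many choices of $B$, of the conditioning vertices and of their states. For one of them, the conditional law lies in $\Pi_B$ on a set of parameters of positive measure, and hence for all parameters by analyticity.

Let all internal edge lengths tend to zero, except for one on the path between the conditioning vertices if there are two. The conditional law tends to a product over $i\in B$ of fixed rows of the matrices $\exp(t_iQ)$. The lengths $t_i$ vary independently, and each factor spans a space of dimension at least $2$. Hence $\dim\Pi_B\ge2^{|B|}\ge2^{n/36}$. □

We now finish the proof of Theorem 7. Let $\mathcal F$ consist of the families on all rooted binary trees. They have a common dimension. Indeed, the map from the parameters to the weight, root distribution and edge matrices does not depend on the tree, and the map from these to $x$ is finite-to-one. A competing list with at most $r$ classes therefore has total dimension at most that of the given list. All the families are indecomposable by Lemma 12.

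For (i), multiply the matrix on a leaf edge by any matrix close to the identity. It remains positive. Its row sums can be absorbed successively into the matrices on the path to the root, and finally into the root distribution and the weight. So every linear map acting on a single leaf is a symmetry of every family in $\mathcal F$. These maps generate the algebra of all linear maps on $V$, and hence $\rho=\kappa^n$. The hypothesis on $r$ is exactly $re+5e^3<\rho$.

For (ii), take $\mathcal G$ empty. The dimension is at most $q=2n+O(1)$, so Lemma 13 gives $rq+5q^3<\rho$ when $n$ is large and $r\le2^{n/40}$.

In both cases, Theorem 4 identifies the weights and class distributions, and each class distribution determines its tree. □
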